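\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage{amssymb, amsmath, mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lb}{\lambda}
\newcommand{\Lb}{\Lambda}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{A short proof of stable finiteness for rank-two graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of an Huef, Ng and Sims on stably finite
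extensions of $2$-graph $C^*$-algebras, including the calculation in $K$-theory
on which it rests. We then show that only one of its four hypotheses is needed:
the $C^*$-algebra of a row-finite $2$-graph with no sources is stably finite if
and only if the graph satisfies the matrix condition of Clark, an Huef and Sims.
We finish with an example.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify, and then strengthen, the sufficient condition for
stable finiteness of a $2$-graph $C^*$-algebra proved by an Huef, Ng and Sims
\cite{aHNS}.

A $C^*$-algebra is stably finite when its stabilisation has no infinite
projections. For the algebra $C^*(\Lb)$ of a higher-rank graph, this amounts to
saying that no nonzero projection has trivial class in $K_0$. Testing this on sums
of vertex projections gives a necessary condition on the adjacency matrices, the
matrix condition~\eqref{M}. Clark, an Huef and Sims \cite{CaHS} showed that
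\eqref{M} is sufficient for cofinal graphs, where it produces a faithful trace; see
\cite{BL, RS} for analogues for minimal ample groupoids. Using Brown's theorem on
crossed products of AF algebras by $\Z$ \cite{Brown}, they also showed that it is
sufficient for $2$-graphs in which one coordinate graph has no cycles.

To go further, an Huef, Ng and Sims considered the extension determined by a
saturated hereditary set $H$ of vertices in a $2$-graph $\Lb$. Their main result
\cite[Theorem~5.6]{aHNS} says that $C^*(\Lb)$ is stable finite under four
hypotheses: $\Lb$ satisfies~\eqref{M}, the positive cone of $K_0(C^*(H\Lb))$
satisfies a condition~\eqref{N}, $C^*(H\Lb)$ is stably finite, and
$C^*(\Lb\setminus\Lb H)$ is stably finite. They deduce it from a criterion of
Spielberg \cite[Lemma~1.5]{Spielberg}. Nearly all of the work lies in describing
the map $K_*(C^*(H\Lb))\to K_*(C^*(\Lb))$ \cite[Theorems 4.19 and~4.20]{aHNS}. For
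this they pass to the skew product by one coordinate of the degree map, filter its
$C^*$-algebra, identify each term of the filtration with a corner of a crossed
product, and compute the $K$-theory of that term. They must then prove separately
that the answer is compatible with the filtration, with translation, and with the
inclusion of $H\Lb$.

We also use the Pimsner--Voiculescu sequence twice, but we apply it to a single AF
subalgebra of $C^*(\Lb)\otimes\Kk$, and we return to the group $\Z\Lb^0$ only after
both applications. By then the two adjacency matrices act as the identity on the
kernels and cokernels that remain, so the direct limits to be computed are
constant. The intermediate skew product, its filtration, the corners and the three
compatibility arguments are therefore not needed. The ingredients are known. The AF
algebra is a concrete copy of the skew-product algebra of Kumjian and Pask
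\cite[Section~5]{KP}, and its $K_0$-group is computed in \cite{Evans} and
\cite[Section~3]{CaHS}. Evans applied the Pimsner--Voiculescu sequence to it twice
to identify the subgroup generated by the vertex projections
\cite[proof of Proposition~3.16]{Evans}, and the removal of the direct limit goes
back, in rank one, to Pask and Raeburn \cite{PR}. Our observation is that this route
gives the whole of the natural exact sequences of \cite{aHNS} at once. We prove
everything that we need along it.

We also show that \eqref{M} alone implies stable finiteness, which to our knowledge
is new. The idea is to let a projection with trivial class choose the set $H$,
instead of fixing $H$ in advance. As in \cite[Section~3]{CaHS}, a Hahn--Banach
argument turns \eqref{M} into a graph trace on $H\Lb$. We arrange for this trace to
respect the relations of the whole graph $\Lb$, so that it vanishes on the
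projection, and this contradicts the choice of $H$.

\smallskip

Section~\ref{sec:prelims} fixes notation and states the standard results that we
use. Section~\ref{sec:K} contains the $K$-theory calculation,
Theorem~\ref{thm:K}. In Section~\ref{sec:sf} we deduce the theorem of an Huef, Ng
and Sims (Theorem~\ref{thm:ext}), and then remove its additional hypotheses
(Theorem~\ref{thm:M}). The reader who wants only the former can stop after
Section~\ref{subsec:ext}. In Section~\ref{sec:example} we revisit an example
from \cite{aHNS}. None of our proofs uses a result of \cite{aHNS}.

\section{Preliminaries}\label{sec:prelims}

Our convention is that $0\in\N$. The generators of $\N^2$ are $e_1,e_2$, and $\Z^2$
is ordered coordinatewise. For a set $X$, the free abelian group $\Z X$ has basis
$\{\delta_x : x\in X\}$ and positive cone $\N X$. Equivalence of projections means
Murray--von Neumann equivalence.

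\subsection{\texorpdfstring{$2$}{2}-graphs and their \texorpdfstring{$C^*$}{C*}-algebras}

We follow \cite{KP}. A \emph{$2$-graph} is a countable category $\Lb$ with a functor
$d:\Lb\to\N^2$ such that each morphism of degree $m+n$ factors uniquely as $\mu\nu$
with $d(\mu)=m$ and $d(\nu)=n$. Put $\Lb^n=d^{-1}(n)$, identify $\Lb^0$ with the set
of objects, and write $r,s$ for codomain and domain. For $X\subseteq\Lb^0$ put
$X\Lb=r^{-1}(X)$ and $\Lb X=s^{-1}(X)$. We say that $\Lb$ is \emph{row-finite with no
sources} if every $v\Lb^n\coloneqq r^{-1}(v)\cap\Lb^n$ is finite and nonempty.

For such $\Lb$, the algebra $C^*(\Lb)$ is universal for partial isometries $s_\lb$
such that the $p_v\coloneqq s_v$, $v\in\Lb^0$, are mutually orthogonal projections,
$s_\mu s_\nu=s_{\mu\nu}$ when $s(\mu)=r(\nu)$, $s_\mu^*s_\mu=p_{s(\mu)}$, and
\begin{equation}\label{eq:CK}
 p_v=\sum_{\lb\in v\Lb^n}s_\lb s_\lb^*\qquad(v\in\Lb^0,\ n\in\N^2).
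\end{equation}
Each $p_v$ is nonzero, $s_\mu^*s_\nu=\delta_{\mu,\nu}p_{s(\mu)}$ when
$d(\mu)=d(\nu)$, and the $s_\mu s_\nu^*$ with $s(\mu)=s(\nu)$ span a dense subspace.
The projections $P_F=\sum_{v\in F}p_v$, for $F\subseteq\Lb^0$ finite, form an
approximate identity. The gauge action $\gamma$ of $\T^2$ is given by
$\gamma_z(s_\lb)=z^{d(\lb)}s_\lb$.

Let $A_i(v,w)=|\{\lb\in v\Lb^{e_i}:s(\lb)=w\}|$ be the adjacency matrices, and put
$T_i=A_i^t$. By unique factorisation, $T_1$ and $T_2$ are commuting endomorphisms of
$\Z\Lb^0$, and $T^n\coloneqq T_1^{n_1}T_2^{n_2}$ satisfies
$T^n\delta_v=\sum_{\lb\in v\Lb^n}\delta_{s(\lb)}$. Let
\[
 R_\Lb=(1-T_1)\Z\Lb^0+(1-T_2)\Z\Lb^0 .
\]
The \emph{matrix condition} of \cite{CaHS} is
\begin{equation}\label{M}\tag{M}
 R_\Lb\cap\N\Lb^0=\{0\}.
\end{equation}
We write $\sigma_\Lb:\Z\Lb^0\to K_0(C^*(\Lb))$ for the homomorphism
$\delta_v\mapsto[p_v]$.

\subsection{Saturated hereditary sets and ideals}\label{subsec:ideals}

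A set $H\subseteq\Lb^0$ is \emph{hereditary} if $r(\lb)\in H$ implies $s(\lb)\in H$,
and \emph{saturated} if it contains each $v$ for which some $s(v\Lb^n)$ lies in $H$.
Let $I_H$ be the ideal generated by $\{p_v:v\in H\}$. We use the following facts from
\cite[Theorem~5.2]{RSY}. If $H$ is hereditary, then $H\Lb$ is a row-finite $2$-graph
with no sources, and $s_\lb\mapsto s_\lb$ defines an embedding
$\iota_H:C^*(H\Lb)\to C^*(\Lb)$, by which we regard $C^*(H\Lb)$ as a subalgebra. If
$H$ is also saturated, then $\Lb\setminus\Lb H$ is a row-finite $2$-graph with no
sources, and $C^*(\Lb)/I_H\cong C^*(\Lb\setminus\Lb H)$ canonically. Finally,
$H\mapsto I_H$ is an order isomorphism from the saturated hereditary sets onto the
gauge-invariant ideals.

A projection in the ideal generated by a family of projections is equivalent to a
subprojection of a finite direct sum of members of that family. Since
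$p_vC^*(\Lb)p_w\subseteq C^*(H\Lb)$ for $v,w\in H$, it follows that every projection
in $I_H\otimes\Kk$ is equivalent to one in $P_FC^*(H\Lb)P_F\otimes\Kk$ for some finite
$F\subseteq H$.

\subsection{Stable finiteness}

A $C^*$-algebra $A$ is \emph{stably finite} if every partial isometry
$S\in A\otimes\Kk$ with $SS^*\le S^*S$ satisfies $SS^*=S^*S$. The following
reformulation is well known.

\begin{lemma}\label{lem:sf}
Let $A$ be a $C^*$-algebra with an approximate identity of projections. Then $A$ is
stably finite if and only if $[q]\ne0$ in $K_0(A)$ for every nonzero projection
$q\in A\otimes\Kk$.
\end{lemma}

\begin{proof}
If $SS^*\lneq S^*S$, then $S^*S-SS^*$ is a nonzero projection with class zero.
Conversely, suppose that $q\neq0$ and $[q]=0$. Since $K_0(A)$ is the Grothendieck
group of the monoid of equivalence classes of projections
\cite[Proposition~5.5.5]{Blackadar}, there is a projection $p$ such that $q\oplus p$
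is equivalent to its proper subprojection $0\oplus p$.
\end{proof}

\subsection{The Pimsner--Voiculescu sequence}

For an automorphism $\beta$ of a $C^*$-algebra $D$ and $i=0,1$, there is an exact
sequence
\begin{equation}\label{eq:PV}
 0\to\coker\big(1-K_i(\beta)\big)\to K_i(D\rtimes_\beta\Z)\to
 \ker\big(1-K_{1-i}(\beta)\big)\to0
\end{equation}
whose first map is induced by the inclusion of $D$. It is natural for equivariant
homomorphisms. See \cite{PV} and \cite[Section~10.2]{Blackadar}.

\section{\texorpdfstring{$K$}{K}-theory for \texorpdfstring{$2$}{2}-graph algebras}\label{sec:K}

We first write $C^*(\Lb)\otimes\Kk$ as a crossed product, in a form that is visibly
compatible with hereditary subgraphs. We then read off the $K$-theory.

\subsection{An AF subalgebra of the stabilisation}

Take $\Kk=\Kk(\ell^2(\Z^2))$, with matrix units $E_{k,l}$. For $n\in\Z^2$ and
$\mu,\nu\in\Lb$ with $s(\mu)=s(\nu)$, put
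\[
 \theta^n_{\mu,\nu}=s_\mu s_\nu^*\otimes E_{n-d(\mu),\,n-d(\nu)}\in C^*(\Lb)\otimes\Kk,
\]
and let $B_\Lb$ be the closed span of all these elements. For $m\in\Z^2$ let $u_m$ be
the unitary multiplier $1\otimes\sum_kE_{k-m,k}$. We write $\varinjlim\Z\Lb^0$ for the
direct limit of copies of $\Z\Lb^0$ indexed by $\Z^2$, in which the map from level $n$
to level $n+m$ is $T^m$ for $m\in\N^2$. The class of $f$ at level $n$ is $[f]_n$.

\begin{lemma}[cf.\ {\cite[Section~5]{KP}}]\label{lem:AF}
Let $\Lb$ be a row-finite $2$-graph with no sources.
\begin{enumerate}
\item $B_\Lb$ is an AF algebra, and $K_0(B_\Lb)\cong\varinjlim\Z\Lb^0$ via
 $[\theta^n_{v,v}]\mapsto[\delta_v]_n$.
\item The formula $\alpha_m=\Ad u_m$ defines an action of $\Z^2$ on $B_\Lb$, and
 $(\alpha_{e_i})_*[f]_n=[T_if]_n$.
\item The inclusion of $B_\Lb$ and the representation $u$ induce an isomorphism
 $B_\Lb\rtimes_\alpha\Z^2\cong C^*(\Lb)\otimes\Kk$.
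\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $n$. The product $\theta^n_{\mu,\nu}\theta^n_{\eta,\zeta}$ vanishes unless
$d(\nu)=d(\eta)$, in which case $s_\nu^*s_\eta=\delta_{\nu,\eta}p_{s(\nu)}$. Hence
$\theta^n_{\mu,\nu}\theta^n_{\eta,\zeta}=\delta_{\nu,\eta}\theta^n_{\mu,\zeta}$. So the
$\theta^n_{\mu,\nu}$ are nonzero matrix units, their closed span $B_n$ is isomorphic to
$\bigoplus_{v}\Kk(\ell^2(\Lb v))$, and $K_0(B_n)\cong\Z\Lb^0$ via
$[\theta^n_{\mu,\mu}]\mapsto\delta_{s(\mu)}$. For $m\in\N^2$, relation~\eqref{eq:CK}
gives
\[
 \theta^n_{\mu,\nu}=\sum_{\lb\in s(\mu)\Lb^m}\theta^{n+m}_{\mu\lb,\nu\lb}.
\]
Thus $B_n\subseteq B_{n+m}$, and this inclusion induces $T^m$ on $K_0$. As
$B_\Lb=\overline{\bigcup_nB_n}$, continuity of $K_0$ gives~(1).

(2) We have $\alpha_m(\theta^n_{\mu,\nu})=\theta^{n-m}_{\mu,\nu}$ and
$[f]_{n-e_i}=[T_if]_n$.

(3) Let $\rho:B_\Lb\rtimes_\alpha\Z^2\to C^*(\Lb)\otimes\Kk$ be the induced
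homomorphism. It is surjective because the elements
$\theta^n_{\mu,\nu}u_m=s_\mu s_\nu^*\otimes E_{n-d(\mu),\,n-d(\nu)+m}$ span a dense
subspace. The action of $\T^2$ given by
$a\otimes E_{k,l}\mapsto z^{k-l}\gamma_z(a)\otimes E_{k,l}$ multiplies
$\theta^n_{\mu,\nu}u_m$ by $z^{-m}$. So averaging over this action sends $\rho(x)$ to
$\Phi(x)$, where $\Phi:B_\Lb\rtimes_\alpha\Z^2\to B_\Lb$ is the canonical faithful
conditional expectation. If $\rho(x)=0$, then $\Phi(x^*x)=0$, and hence $x=0$.
\end{proof}

\subsection{\texorpdfstring{$K$}{K}-theory of \texorpdfstring{$C^*(H\Lb)$}{C*(H Lambda)} and \texorpdfstring{$C^*(\Lb)$}{C*(Lambda)}}

Given an abelian group $L$ with commuting endomorphisms $T_1,T_2$, write $\ker_iL$ and
$\coker_iL$ for the kernel and cokernel of $1-T_i$. Both inherit $T_1$ and $T_2$, so
these operations can be iterated. In particular
$\coker_1\coker_2\Z\Lb^0=\Z\Lb^0/R_\Lb$, and $\ker_1\ker_2\Z\Lb^0$ is a subgroup of
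$\Z\Lb^0$. If $H$ is hereditary, then the maps $T_i$ for $H\Lb$ are the restrictions
to $\Z H$ of those for $\Lb$.

\begin{theorem}[{\cite[Theorems 4.19 and~4.20]{aHNS}}]\label{thm:K}
Let $\Lb$ be a row-finite $2$-graph with no sources. There are exact sequences
\begin{gather}
 0\to\coker_1\coker_2\Z\Lb^0\xrightarrow{\ j\ }K_0(C^*(\Lb))\to
   \ker_1\ker_2\Z\Lb^0\to0,\label{eq:K0}\\
 0\to\coker_1\ker_2\Z\Lb^0\to K_1(C^*(\Lb))\to
   \ker_1\coker_2\Z\Lb^0\to0\label{eq:K1}
\end{gather}
with $j(\delta_v+R_\Lb)=[p_v]$. If $H\subseteq\Lb^0$ is hereditary, then $\iota_H$ and
the inclusion $\Z H\subseteq\Z\Lb^0$ induce morphisms from the sequences for $H\Lb$ to
those for $\Lb$.
\end{theorem}

\begin{proof}
Let $L=K_0(B_\Lb)=\varinjlim\Z\Lb^0$, with $T_i$ acting levelwise, so that
$T_i=(\alpha_{e_i})_*$. Let $D=B_\Lb\rtimes_{\alpha_{e_2}}\Z$. Since $K_1(B_\Lb)=0$,
the sequences~\eqref{eq:PV} give
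\[
 K_0(D)\cong\coker_2L\qquad\text{and}\qquad K_1(D)\cong\ker_2L.
\]
The automorphism $\alpha_{e_1}$ commutes with $\alpha_{e_2}$, so it induces an
automorphism $\beta$ of $D$. By naturality of~\eqref{eq:PV}, $\beta$ acts on both
groups as $T_1$. Now $D\rtimes_\beta\Z=B_\Lb\rtimes_\alpha\Z^2\cong C^*(\Lb)\otimes\Kk$,
so \eqref{eq:PV} for $\beta$ gives \eqref{eq:K0} and~\eqref{eq:K1} with $L$ in place of
$\Z\Lb^0$.

Let $\mathcal F$ be any of the four iterated kernel and cokernel functors in these
sequences. Kernels and cokernels commute with direct limits, so $\mathcal F(L)$ is the
direct limit of copies of $\mathcal F(\Z\Lb^0)$ under the maps induced by the $T^m$.
But $T_1$ and $T_2$ both induce the identity on $\mathcal F(\Z\Lb^0)$. Hence
$f\mapsto[f]_0$ induces an isomorphism $\mathcal F(\Z\Lb^0)\cong\mathcal F(L)$, and we
obtain \eqref{eq:K0} and~\eqref{eq:K1}. The map $j$ is induced by the inclusion of
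$B_\Lb$ in $C^*(\Lb)\otimes\Kk$, so
$j(\delta_v+R_\Lb)=[\theta^0_{v,v}]=[p_v\otimes E_{0,0}]=[p_v]$.

Finally, $\iota_H\otimes\id$ sends each $\theta^n_{\mu,\nu}u_m$ for $H\Lb$ to the
element with the same name for $\Lb$. So it is the homomorphism of crossed products
induced by the equivariant inclusion $B_{H\Lb}\subseteq B_\Lb$, and this inclusion acts
on $K_0$ by $[f]_n\mapsto[f]_n$. The last assertion therefore follows from naturality
of~\eqref{eq:PV}.
\end{proof}

Only the following consequence is used below.

\begin{corollary}\label{cor:kernel}
Let $\Lb$ be a row-finite $2$-graph with no sources, and let $H\subseteq\Lb^0$ be
hereditary. Then $\ker\sigma_\Lb=R_\Lb$, and the kernel of
$(\iota_H)_*:K_0(C^*(H\Lb))\to K_0(C^*(\Lb))$ is $\sigma_{H\Lb}(\Z H\cap R_\Lb)$.
\end{corollary}

\begin{proof}
The first statement holds because $j$ is injective. Suppose that $(\iota_H)_*x=0$.
Since $\ker_1\ker_2\Z H\to\ker_1\ker_2\Z\Lb^0$ is injective, the image of $x$ in
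$\ker_1\ker_2\Z H$ is zero. By exactness of~\eqref{eq:K0} for $H\Lb$, we have
$x\in\sigma_{H\Lb}(\Z H)$. For $f\in\Z H$, the element
$(\iota_H)_*\sigma_{H\Lb}(f)=\sigma_\Lb(f)$ is zero exactly when $f\in R_\Lb$.
\end{proof}

\section{Stably finite extensions}\label{sec:sf}

\subsection{The theorem of an Huef, Ng and Sims}\label{subsec:ext}

We argue directly with the projection $S^*S-SS^*$. This is the idea behind the
sufficiency of Spielberg's criterion \cite[Lemma~1.5]{Spielberg}.

\begin{theorem}[{\cite[Theorem~5.6]{aHNS}}]\label{thm:ext}
Let $\Lb$ be a row-finite $2$-graph with no sources that satisfies~\eqref{M}. Let
$H\subseteq\Lb^0$ be a saturated hereditary set such that
\begin{equation}\label{N}\tag{N}
 \Z\{[p_v]:v\in H\}\cap K_0(C^*(H\Lb))_+=\N\{[p_v]:v\in H\},
\end{equation}
and such that $C^*(H\Lb)$ and $C^*(\Lb\setminus\Lb H)$ are stably finite. Then
$C^*(\Lb)$ is stably finite.
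\end{theorem}

\begin{proof}
Let $S\in C^*(\Lb)\otimes\Kk$ be a partial isometry with $SS^*\le S^*S$. Since
$C^*(\Lb)/I_H$ is stably finite, the projection $S^*S-SS^*$ lies in $I_H\otimes\Kk$. By
Section~\ref{subsec:ideals} it is equivalent to a projection
$q\in C^*(H\Lb)\otimes\Kk$. We have $(\iota_H)_*[q]=[S^*S]-[SS^*]=0$, so
$[q]\in\sigma_{H\Lb}(\Z H)$ by Corollary~\ref{cor:kernel}. By~\eqref{N} we can write
$[q]=\sigma_{H\Lb}(f)$ with $f\in\N H$. Then $\sigma_\Lb(f)=0$, so $f\in R_\Lb$ by
Corollary~\ref{cor:kernel}, and $f=0$ by~\eqref{M}. Thus $[q]=0$ in $K_0(C^*(H\Lb))$.
Lemma~\ref{lem:sf} gives $q=0$, and so $SS^*=S^*S$.
\end{proof}

\subsection{The matrix condition suffices}\label{subsec:M}

To remove the hypotheses involving $H$, we need two further standard results. The first
is the Hahn--Banach theorem for ordered groups: a nonzero partially ordered abelian
group with an order unit admits a positive homomorphism to $\R$ taking the value $1$
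at the order unit \cite[Corollary~4.4]{Goodearl}.

For the second, let $\Gamma$ be a row-finite $2$-graph with no sources. A
\emph{faithful graph trace} on $\Gamma$ is a function $t:\Gamma^0\to(0,\infty)$ such
that $t(v)=\sum_{\lb\in v\Gamma^n}t(s(\lb))$ for all $v$ and $n$. Given one, there is a
faithful, semifinite, lower semicontinuous trace $\tau$ on $C^*(\Gamma)$ with
$\tau(p_v)=t(v)$ \cite[Proposition~3.8]{PRS}. Every projection in
$C^*(\Gamma)\otimes\Kk$ is subequivalent to a finite direct sum of vertex projections,
and so has finite trace. Hence $\tau$ induces a homomorphism
$\tau_*:K_0(C^*(\Gamma))\to\R$ such that $\tau_*[p_v]=t(v)$, and $\tau_*[q]>0$ for
every nonzero projection $q$.

\begin{lemma}\label{lem:state}
Let $\Lb$ be a row-finite $2$-graph with no sources that satisfies~\eqref{M}. Let $H$
be the smallest saturated hereditary set containing a given finite nonempty set
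$F\subseteq\Lb^0$. Then there is a nonzero homomorphism $g:\Z H\to\R$ that is
nonnegative on $\N H$ and vanishes on $\Z H\cap R_\Lb$.
\end{lemma}

\begin{proof}
Let $G=\Z H/(\Z H\cap R_\Lb)$, and write $\bar v$ for the class of $\delta_v$.
By~\eqref{M}, no nonzero element of $\N H$ has class zero. So the image of $\N H$ is
the positive cone of a partial order on $G$, and $a\coloneqq\sum_{v\in F}\bar v$ is
nonzero. Since $\delta_v-T^n\delta_v\in R_\Lb$, we have
\begin{equation}\label{eq:relation}
 \bar v=\sum_{\lb\in v\Lb^n}\overline{s(\lb)}\qquad(v\in H,\ n\in\N^2).
\end{equation}
It follows that $\{v\in H:\bar v\le ka\text{ for some }k\in\N\}$ is saturated and
hereditary in $\Lb$. It contains $F$, so it equals $H$. Thus $a$ is an order unit, and
there is a positive homomorphism $G\to\R$ taking $a$ to $1$. Let $g$ be its composition
with the quotient map.
\end{proof}

\begin{theorem}\label{thm:M}
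Let $\Lb$ be a row-finite $2$-graph with no sources. Then $C^*(\Lb)$ is stably finite
if and only if $\Lb$ satisfies~\eqref{M}.
\end{theorem}

\begin{proof}
If $0\ne f\in R_\Lb\cap\N\Lb^0$, then $\bigoplus_vp_v^{\oplus f(v)}$ is a nonzero
projection with class $\sigma_\Lb(f)=0$. So \eqref{M} is necessary by
Lemma~\ref{lem:sf}.

Now assume~\eqref{M}. By Lemma~\ref{lem:sf} it suffices to derive a contradiction from
the existence of a nonzero projection $q\in C^*(\Lb)\otimes\Kk$ with class zero. The
smallest gauge-invariant ideal containing the matrix entries of $q$ is $I_H$ for some
saturated hereditary set $H$. So $H$ is the smallest saturated hereditary set with
$q\in I_H\otimes\Kk$. Replacing $q$ by an equivalent projection does not change $H$, so
we may assume that $q\in P_FC^*(H\Lb)P_F\otimes\Kk$ for a finite nonempty
$F\subseteq H$. By minimality, every saturated hereditary set containing $F$ contains
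$H$. Let $g$ be as in Lemma~\ref{lem:state}. By Corollary~\ref{cor:kernel}, the class
of $q$ in $K_0(C^*(H\Lb))$ is $\sigma_{H\Lb}(f)$ for some $f\in\Z H\cap R_\Lb$. In
particular $g(f)=0$.

Put $H_0=\{v\in H:g(\delta_v)=0\}$. By~\eqref{eq:relation}, $H_0$ is saturated and
hereditary both in $H\Lb$ and in $\Lb$, and $v\mapsto g(\delta_v)$ is a faithful graph
trace on $\Gamma\coloneqq H\Lb\setminus\Lb H_0$. Let $\tau$ be the associated trace,
and let $\pi:C^*(H\Lb)\to C^*(\Gamma)$ be the quotient map. We have
$\ker\pi\subseteq I_{H_0}$, and $H_0\subsetneq H$ because $g\ne0$. So minimality of $H$
gives $(\pi\otimes\id)(q)\ne0$. Therefore
\[
 0<\tau_*\pi_*[q]=\sum_{v\in H\setminus H_0}f(v)g(\delta_v)=g(f)=0,
\]
a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:M} shows that stable finiteness of $C^*(\Lb)$ depends only on $A_1$
and $A_2$, and not on the factorisation rules. It does not decide whether \eqref{N}
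always holds, or whether \eqref{M} implies AF-embeddability. Rank two is used only for
Corollary~\ref{cor:kernel}, and we make no claim about higher ranks.
\end{remark}

\section{An example}\label{sec:example}

Let $\Lb$ be the $2$-graph of \cite[Section~6.1]{aHNS}, which is not cofinal and has
cycles in both coordinate graphs. Its vertices are $v_n,w_n,x_n,y_n$ for $n\ge1$, and
\begin{align*}
 T_1\delta_{v_n}&=\delta_{v_{n+1}}+\delta_{w_n}+\delta_{x_1},&
 T_1\delta_{w_n}&=\delta_{w_n},&
 T_1\delta_{x_n}&=\delta_{x_{n+1}},&
 T_1\delta_{y_n}&=\delta_{y_n},\\
 T_2\delta_{v_n}&=\delta_{v_{n+1}}+\delta_{w_n}+\delta_{y_1},&
 T_2\delta_{w_n}&=\delta_{w_n},&
 T_2\delta_{x_n}&=\delta_{x_n},&
 T_2\delta_{y_n}&=\delta_{y_{n+1}}.
\end{align*}
In \cite{aHNS}, stable finiteness of $C^*(\Lb)$ is proved by checking all four
hypotheses of Theorem~\ref{thm:ext}. By Theorem~\ref{thm:M} we need only
check~\eqref{M}. For $k\in\N$, define a homomorphism $g_k:\Z\Lb^0\to\Z$ that sends
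$\delta_{v_n}$ to $2(k-n)$ and every other basis element to $1$. Then
$g_k\circ T_i=g_k$ for $i=1,2$, so $g_k$ vanishes on $R_\Lb$. If $0\neq f\in\N\Lb^0$,
then $g_k(f)>0$ for large $k$, and so $f\notin R_\Lb$. Hence $C^*(\Lb)$ is stably
finite.

\end{document}
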